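\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Alg}{{\mathcal A}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Free}{{\mathcal T}}
\newcommand{\Hol}{{\mathcal O}}
\newcommand{\Gen}{{\mathcal G}}
\newcommand{\cLin}{{\mathcal L}}
\newcommand{\PN}{{\mathcal P}}
\newcommand{\GenC}{\widetilde\C}
\newcommand{\GenR}{\widetilde\R}
\newcommand{\dbar}{\bar\partial}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\sn}[1]{\lvert#1\rvert_{\mathrm e}}
\newcommand{\spec}{\mathop{\mathrm{sp}}\nolimits}
\newcommand{\Hom}{\mathop{\mathrm{Hom}}\nolimits}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
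\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title{Holomorphic functional calculus in Banach $\GenC$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a holomorphic functional calculus for a class of Banach algebras over the ring $\GenC$ of Colombeau generalized complex numbers, and prove the full spectral mapping theorem and the spectral radius formula in this class. It contains all internal subalgebras of the Colombeau algebras $\Gen_B$ and all faithful countably presented Banach $\GenC$-algebras. Counterexamples show that the spectral mapping theorem fails for general closed subalgebras of $\Gen_B$, and that spectra can be empty in an algebra with $\aleph_1$ relations or with an $\GenR$-valued norm. We also prove a conjecture of Garetto and Vernaeve on non-basic functionals.
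\end{abstract}

\section{Introduction}
In Colombeau's theory of generalized functions \cite{Colombeau}, the role of the scalars is played by a ring $\GenC$ which is non-archimedean and has zero divisors. Functional analysis over $\GenC$ was developed in \cite{Garetto,GV}. Each complex Banach algebra $B$ gives rise to a Banach $\GenC$-algebra $\Gen_B$ of generalized functions or operators, and Vernaeve \cite{V} introduced a spectrum $\spec(u)\subseteq\GenC$ for the elements of any faithful Banach $\GenC$-algebra.

This spectrum can be empty \cite[Ex.~7.1]{V}, so the classical theorems need hypotheses. The equality $\spec(p(u))=p(\spec(u))$ is proved in \cite[Thm.~9.12]{V} for \emph{monic polynomials} $p$, in the union of an increasing sequence of \emph{strictly internal} subalgebras of $\Gen_B$. The polynomials $az$ are treated in \cite[Prop.~9.13]{V}. For other polynomials and for power series one inclusion is obtained \cite[Thms.~4.30, 4.33]{V}. The spectral radius formula is proved for \emph{closed subalgebras of $\Gen_B$} \cite[Thm.~9.18]{V}. Holomorphic functions over $\GenC$ and extension of functionals have been studied since (e.g., \cite{NG,KG}), but we know of no later extension of these theorems.

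Every Banach $\GenC$-algebra is a quotient of a closed subalgebra of some $\Gen_B$. We call it \emph{tame} if the subalgebra and the ideal are closures of countable unions of internal sets and are stable under sums with a moderate number of terms (definition \ref{df_tame_algebra}). Our main result is that each element $u$ of a tame algebra has a nonempty spectrum (theorem \ref{thm_nonempty}) and a holomorphic functional calculus (theorem \ref{thm_calculus}), and that
\[
\spec(f(u))=f(\spec(u)),\qquad \max_{\lambda\in\spec(u)}\sn\lambda=\lim_{n\to\infty}\PN(u^n)^{1/n}
\]
for every $f$ holomorphic near $\spec(u)$ (theorems \ref{thm_mapping} and \ref{thm_radius}). Theorems 9.12 and 9.18 of \cite{V} follow as special cases. Even for $\Gen_B$, the first equality is new for general polynomials and power series. Moreover, no embedding in $\Gen_B$ is needed: the results hold in \emph{every} faithful Banach $\GenC$-algebra defined by countably many relations (corollary \ref{cor_relations}), although one generator and two relations can already prevent such an embedding (example \ref{ex_not_embedded}). We also obtain a version of the radius formula that is exact up to negligible errors (proposition \ref{prop_exact}) and a spectral mapping theorem in several variables (theorem \ref{thm_joint}).

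One would like to drop the remaining hypotheses, and \S\ref{section_counter} shows that this is impossible. The spectral mapping theorem fails for $z^2$ in a countable intersection of strictly internal algebras (example \ref{ex_intersection}). The number of relations cannot be raised to $\aleph_1$ (example \ref{ex_gap}). An $\GenR$-valued norm, the most visible intrinsic feature of the subalgebras of $\Gen_B$, does not prevent empty spectra (example \ref{ex_normed}). For quotients of $\Gen_{\ell^\infty}$, our condition on sums is necessary for the radius formula (proposition \ref{prop_converse}). We do not obtain a necessary and sufficient condition for arbitrary algebras. Finally, example \ref{ex_nonbasic} proves the conjecture in \cite[\S4]{GV} and answers the question on adjoints in \cite[\S6]{V}.

The idea of working with a smooth function that is a resolvent only modulo an ideal is due to Waelbroeck \cite{Waelbroeck} (see also \cite{AA}), and a calculus based on the Cauchy--Pompeiu formula is found in \cite{Dynkin}. We combine these ideas with a description of the spectrum by internal sets which extends \cite[Prop.~9.4]{V}, and with diagonal arguments in the style of \cite{OV}. Sums of moderate length in $\GenC$ are studied in \cite{TG}. The theory of generalized holomorphic functions, on which the proof of \cite[Thm.~9.18]{V} rests, is not used.

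\section{Preliminaries}
\subsection{Generalized numbers and internal sets}
Throughout, $B$ is a complex Banach algebra with a unit of norm $1$, and $\N=\{1,2,\dots\}$. A net $(x_\eps)_{\eps\in(0,1)}$ in a normed space is \emph{moderate} if $\norm{x_\eps}\le\eps^{-n}$ for some $n$ and small $\eps$. It is \emph{negligible} if, for each $n$, $\norm{x_\eps}\le\eps^n$ for small $\eps$. Moderate nets in $B$ modulo negligible ones form the algebra $\Gen_B$; we put $\GenC=\Gen_\C$ and $\GenR=\Gen_\R$. For a moderate net of numbers, $\sn{x_\eps}$ is the infimum of the $e^{-s}$ such that $\abs{x_\eps}\le\eps^s$ for small $\eps$. The algebra $\Gen_B$ is complete for $\PN([(x_\eps)_\eps]):=\sn{\,\norm{x_\eps}\,}$ \cite{Garetto}.

For $S\subseteq(0,1)$, $e_S\in\GenR$ is the class of the characteristic function of $S$. Thus $e_S\ne0$ iff $0\in\overline S$. The $e_S$ are the only idempotents of $\GenC$ (see \cite[\S2]{V}). If $\lambda\in\GenC\setminus\{0\}$, then $\abs{\lambda_\eps}\ge\eps^m$ on some $S$ with $e_S\neq0$, for some $m$; so $e_S$ is a multiple of $\lambda$. We put $\alpha=[(\eps)_\eps]$, and $s\ll t$ means that $t-s\ge\alpha^m$ for some $m$.

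Given $X_\eps\subseteq B$, the \emph{internal set} $[(X_\eps)_\eps]$ consists of the classes of the moderate nets with $x_\eps\in X_\eps$ for small $\eps$. Internal sets are closed \cite[Prop.~2.3]{OV}. An internal subalgebra is \emph{strictly internal} if the $X_\eps$ can be chosen to be closed subalgebras of $B$. A net of nonempty sets $X_\eps$ is \emph{bounded} if $(\sup_{x\in X_\eps}\norm x)_\eps$ is moderate.

\subsection{Banach $\GenC$-algebras and spectra}
Algebras, subalgebras and morphisms are unital. A \emph{Banach $\GenC$-algebra} is a $\GenC$-algebra $\Alg$ that is complete for a map $\PN\colon\Alg\to[0,\infty)$ which vanishes only at $0$ and satisfies $\PN(1)=1$ and
\[
\PN(u+v)\le\max(\PN(u),\PN(v)),\quad \PN(\lambda u)\le\sn\lambda\PN(u),\quad\PN(uv)\le\PN(u)\PN(v).
\]
We put $\hat r(u):=\lim_n\PN(u^n)^{1/n}$. Continuous $\GenC$-linear maps are bounded (scale by powers of $\alpha$), so $\hat r$ is invariant under topological isomorphisms.

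A $\GenC$-algebra $\Alg$ is \emph{faithful} if $\lambda\mapsto\lambda1$ is injective; we then regard $\GenC$ as a subring. For $e_S\neq0$, an element $u$ is \emph{invertible w.r.t.\ $S$} if $uv=vu=e_S$ for some $v\in\Alg$; in that case $e_Sv$ is unique. The \emph{spectrum} $\spec(u)=\spec_\Alg(u)$ consists of the $\lambda\in\GenC$ such that $\lambda-u$ is invertible w.r.t.\ no such $S$. In particular, $\spec(\mu1)=\{\mu\}$. We need the following facts from \cite[2.2, 3.7, 3.11, 4.24, 4.30, 4.35]{V}.

\begin{lemma}\label{lemma_known}
Let $\Alg$ be a faithful Banach $\GenC$-algebra and $u,v\in\Alg$.
\begin{enumerate}
\item If $\PN(u)<1$, then $1-u$ is invertible.
\item If $e_S\in u\Alg\cap\Alg u$, then $u$ is invertible w.r.t.\ $S$. In particular, this holds if $uv=vu$ is invertible w.r.t.\ $S$.
\item If $I$ is an ideal with $I\cap\GenC=\{0\}$, then $\Alg/\overline I$ is a faithful Banach $\GenC$-algebra for the quotient pseudonorm.
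\item If $\lambda\in\spec(u)$, then $\sn\lambda\le\hat r(u)$, and $p(\lambda)\in\spec(p(u))$ for each $p\in\GenC[z]$.
\end{enumerate}
\end{lemma}

\section{Tame Banach $\GenC$-algebras}
\subsection{Tame modules}
\begin{df}
A closed submodule $M$ of $\Gen_B$ \emph{absorbs} a bounded net $(X_\eps)_\eps$ if $\big[\big(\sum_{j=1}^{N_\eps}x_{j,\eps}\big)_\eps\big]\in M$ whenever $(N_\eps)_\eps$ is a moderate net in $\N$ and $x_{j,\eps}\in X_\eps$. We call $M$ \emph{tame} if
\begin{itemize}
\item[(T1)] $M$ is the closure of a countable union of internal sets;
\item[(T2)] $M$ absorbs each bounded net $(X_\eps)_\eps$ with $[(X_\eps)_\eps]\subseteq M$.
\end{itemize}
An \emph{exhaustion} of $M$ is a sequence of bounded nets $(M_{k,\eps})_\eps$ with $0\in M_{k,\eps}\subseteq M_{k+1,\eps}$ such that $M$ is the closure of $\bigcup_k[(M_{k,\eps})_\eps]$. It is \emph{normalized} if $\norm x\le\eps^{-k}$ on $M_{k,\eps}$.
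\end{df}

\begin{lemma}\label{lemma_exhaustion}
Let $M$ be a closed submodule of $\Gen_B$.
\begin{enumerate}
\item If $M$ satisfies (T1), then it has a normalized exhaustion.
\item If $M$ absorbs each net of some exhaustion, then $M$ is tame.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $M$ be the closure of the union of nonempty sets $C_i=[(C_{i,\eps})_\eps]$. Let $M_{k,\eps}$ consist of $0$ and of the $x\in\bigcup_{i\le k}C_{i,\eps}$ with $\norm x\le\eps^{-k}$. An element of $[(M_{k,\eps})_\eps]$ has the form $\sum_{i\le k}e_{S_i}x_i$ with $x_i\in C_i$, so it lies in $M$. Each element of $C_i$ lies in $[(M_{k,\eps})_\eps]$ for large $k$.

(2) Let $(X_\eps)_\eps$ be bounded with $[(X_\eps)_\eps]\subseteq M$, and let $m\in\N$. We claim that for some $k$ and small $\eps$, $d(x,M_{k,\eps})<\eps^m$ for all $x\in X_\eps$. If not, there are $\eps_k\downarrow0$ and $x_{\eps_k}\in X_{\eps_k}$ with $d(x_{\eps_k},M_{k,\eps_k})\ge\eps_k^m$. Complete this choice to a net with $x_\eps\in X_\eps$. Its class lies in $M$, but has distance at least $e^{-m}$ from every $[(M_{l,\eps})_\eps]$, which is absurd. Hence a sum of $N_\eps$ elements of $X_\eps$ is within $N_\eps\eps^m$ of a sum of $N_\eps$ elements of $M_{k,\eps}$. As $m$ is arbitrary and $M$ is closed, (T2) follows.
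\end{proof}

\begin{prop}\label{prop_tame_modules}
The following submodules of $\Gen_B$ are tame:
\begin{enumerate}
\item every internal submodule;
\item $\overline{M+M'v}$, if $M$, $M'$ are tame and $v\in\Gen_B$;
\item the closure of the union of an increasing sequence of tame submodules;
\item the closure of a countably generated submodule.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $M=[(M_\eps)_\eps]$; we may assume that $0\in M_\eps$. Let $X_\eps$, $N_\eps$, $x_{j,\eps}$ be as in (T2), and choose $n$ such that $N_\eps\le\eps^{-n}$ and $\norm x\le\eps^{-n}$ on $X_\eps$, for small $\eps$. Put
\[
\delta_\eps:=e^{-1/\eps}+\sup\{d(x+y,M_\eps):x\in X_\eps,\ y\in M_\eps,\ \norm y\le2\eps^{-2n}\}.
\]
Choosing $x$, $y$ that realize half of the supremum and using $M+M\subseteq M$, we see that $(\delta_\eps)_\eps$ is negligible. Let $\eps$ be so small that also $N_\eps\delta_\eps\le1$. By induction on $i\le N_\eps$, there is $y_i\in M_\eps$ with $\norm{y_i-\sum_{j\le i}x_{j,\eps}}\le i\delta_\eps$: this inequality gives $\norm{y_i}\le2\eps^{-2n}$, so we can choose $y_{i+1}$ within $\delta_\eps$ of $x_{i+1,\eps}+y_i$. Since $(N_\eps\delta_\eps)_\eps$ is negligible, (T2) holds.

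(2) Apply lemma \ref{lemma_exhaustion}(2) to the exhaustion $M_{k,\eps}+M'_{k,\eps}v_\eps$.

(3) If $M^{(i)}$ is the sequence, apply the same lemma to $\bigcup_{i\le k}M^{(i)}_{k,\eps}$. This net defines a subset of $M^{(k)}$, and is therefore absorbed.

(4) The modules $\{0\}$ and $\GenC1$ are internal. Now use parts 2 and 3.
\end{proof}

\subsection{Tame algebras}
\begin{df}\label{df_tame_algebra}
A faithful Banach $\GenC$-algebra is \emph{tame} if it is topologically isomorphic with $\E/J$, where $\E$ is a subalgebra of some $\Gen_B$, $J$ is an ideal of $\E$, and $\E$ and $J$ are tame submodules of $\Gen_B$.
\end{df}

Let $W$ be the free monoid on a set $X$, and let $\Free_X$ be the closed submodule of $\Gen_{\ell^1(W)}$ generated by $W$. For finite sums, $\PN(\sum a_ww)=\max\sn{a_w}$. So $\Free_X$ is the analogue of the free Tate algebra: each map from $X$ into the unit ball of a Banach $\GenC$-algebra $\Alg$ extends to a contractive morphism $\Free_X\to\Alg$. Taking for $X$ the unit ball itself, we get $\Alg\cong\Free_X/J$ for some closed ideal $J$. We say that $\Alg$ is \emph{defined by countably many relations} if, for some $X$, we can take for $J$ the closure of a countably generated ideal. If $X$ can also be taken countable, $\Alg$ is \emph{countably presented}.

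\begin{prop}\label{prop_tame_algebras}
The following algebras are tame:
\begin{enumerate}
\item every internal subalgebra of $\Gen_B$, and the closure of the union of an increasing sequence of such algebras;
\item the closure of a countably generated subalgebra of $\Gen_B$;
\item every faithful countably presented Banach $\GenC$-algebra;
\item $\Alg/\overline I$, if $\Alg$ is commutative and tame and $I$ is a countably generated ideal with $I\cap\GenC=\{0\}$.
\end{enumerate}
\end{prop}
\begin{proof}
We use proposition \ref{prop_tame_modules}. In (1) and (2), take $J=\{0\}$. In (3), $\Free_X$ and $J$ are closures of the modules generated by the words $w$, resp.\ by the products $wr_iw'$ with $r_i$ a relation. In (4), let $\Alg=\E/J$ and lift the generators of $I$ to $v_i\in\E$. The preimage of $\overline I$ is the closure of $J+\sum_i\E v_i$, which is tame.
\end{proof}

For use in examples, fix a partition $P_1,P_2,\dots$ of $(0,1)$ with $e_{P_k}\ne0$ for each $k$. Let $a\in\GenR$ be the class of the net that equals $\eps^k$ on $P_k$. Then $ae_S=0$ iff $e_Se_{P_k}=0$ for all $k$. Moreover,
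\begin{equation}\label{eq_a}
\text{if }ae_T=0,\text{ then }ae_S=0\text{ for some }S\subseteq T^c\text{ with }e_S\ne0.
\end{equation}
Indeed, take $S=\{\eps_k:k\in\N\}$ with $\eps_k\in P_k\setminus T$ and $\eps_k\to0$.

\begin{ex}\label{ex_not_embedded}
The algebra $\Alg=\Free_{\{x\}}/\overline{(x^2-x,\,ax)}$ is tame, but has no injective morphism into any $\Gen_B$.
\end{ex}
\begin{proof}
The morphism $x\mapsto0$ shows that $\Alg$ is faithful. Suppose that $\Alg\subseteq\Gen_B$, and let $T=\{\eps:\norm{x_\eps}\ge1/2\}$. From $x^2=x$ we get $e_{T^c}x=0$, and from $ax=0$ we get $ae_T=0$. With $S$ as in \eqref{eq_a}, $x\mapsto e_S$ defines a morphism $\Alg\to\GenC$. It maps $e_{T^c}x=0$ to $e_S\neq0$, a contradiction.
\end{proof}

\section{Spectral values}
In this section and the next, unless stated otherwise, $\Alg=\E/J$ is tame and $u\in\Alg$ is fixed. We write $x\equiv y$ for $x-y\in J$. We lift $u$ to an element $[(u_\eps)_\eps]$ of $\E$, also called $u$, with $\norm{u_\eps}\le\eps^{1-N}$ for some $N\in\N$ and all $\eps$.

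\subsection{Approximate spectra}
Let $E_{k,\eps}$ and $J_{k,\eps}$ be normalized exhaustions of $\E$ and $J$, and let $D_\eps=\{z\in\C:\abs z\le2\eps^{-N}\}$. For $z\notin D_\eps$, the element $(z-u_\eps)^{-1}=z^{-1}(1-z^{-1}u_\eps)^{-1}$ has norm at most $1$. By lemma \ref{lemma_known}(1), each net of such elements defines an element of $\E$. We may therefore assume that they all belong to $E_{1,\eps}$. The following sets play the role of the pseudospectra of $u_\eps$.

\begin{df}
We denote by $\sigma_{k,\eps}$ the set of all $z\in\C$ for which there is no $b\in E_{k,\eps}$ with
\begin{equation}\label{eq_approx}
d\big((z-u_\eps)b-1,\,J_{k,\eps}\big)<k\eps\quad\text{and}\quad d\big(b(z-u_\eps)-1,\,J_{k,\eps}\big)<k\eps.
\end{equation}
\end{df}
The $\sigma_{k,\eps}$ are compact subsets of $D_\eps$ and decrease with $k$. If $z$ moves by at most $\eps^{k+1}$, the distances in \eqref{eq_approx} change by at most $\eps$. Hence
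\begin{equation}\label{eq_separation}
d(z,\sigma_{k+1,\eps})\le\eps^{k+1}\ \Longrightarrow\ z\in\sigma_{k,\eps}.
\end{equation}

\begin{lemma}\label{lemma_criterion}
Let $\lambda=[(\lambda_\eps)_\eps]\in\GenC$ and $e_S\ne0$. Then $\lambda-u$ is invertible w.r.t.\ $S$ in $\Alg$ iff, for some $k$, $\lambda_\eps\notin\sigma_{k,\eps}$ for small $\eps\in S$. Consequently, $\lambda\in\spec(u)$ iff, for each $k$, $\lambda_\eps\in\sigma_{k,\eps}$ for small $\eps$.
\end{lemma}
\begin{proof}
$\Rightarrow$: by density, there are $k\in\N$, $b\in[(E_{k,\eps})_\eps]$ and $j,j'\in[(J_{k,\eps})_\eps]$ such that $(\lambda-u)b-e_S-j$ and $b(\lambda-u)-e_S-j'$ have pseudonorm less than $e^{-1}$. This gives \eqref{eq_approx} at $z=\lambda_\eps$, for small $\eps\in S$.

$\Leftarrow$: choose $b_\eps$ as in \eqref{eq_approx} for small $\eps\in S$, and $b_\eps=0$ otherwise. In $\Alg$ we get $(\lambda-u)b=e_S(1-y)$ and $b(\lambda-u)=e_S(1-y')$ with $\PN(y),\PN(y')\le e^{-1}$. Now apply lemma \ref{lemma_known}(1) and (2).
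\end{proof}

\subsection{Smooth resolvents}
A \emph{smooth net} is a net of $C^\infty$ maps $F_\eps$ from $\R^d$ to $B$ or $\C$ such that $(\sup_x\norm{\partial^\beta F_\eps(x)})_\eps$ is moderate for each multi-index $\beta$. It is a \emph{test net} if, in addition, $F_\eps$ is supported in a ball around $0$ of moderate radius. Its \emph{values} are the classes $F(x)=[(F_\eps(x_\eps))_\eps]$ with $(x_\eps)_\eps$ moderate. For a test net, $\int F$ denotes the class of the Bochner integrals $\int_{\R^d}F_\eps$. We identify $\C$ with $\R^2$ and put $\dbar=\frac12(\partial_x+i\partial_y)$.

\begin{lemma}\label{lemma_integral}
If the values of a test net $F$ lie in a tame module $M$, then $\int F\in M$.
\end{lemma}
\begin{proof}
The Riemann sums of $F_\eps$ over $\eps^m\Z^d$ have a moderate number of nonzero terms. By (T2), applied to $X_\eps=F_\eps(\R^d)$, their class lies in $M$. They differ from $\int F_\eps$ by at most $\eps^{m-n}$ for small $\eps$, where $n$ does not depend on $m$. Finally, $M$ is closed.
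\end{proof}

\begin{lemma}\label{lemma_resolvent}
For each $k$, there is a smooth net $b^k$ on $\C$ with values in $\E$ and with the following property. If $z=[(z_\eps)_\eps]\in\GenC$ and $z_\eps\notin\sigma_{k,\eps}$ for $\eps\in S$, then
\[
e_S(z-u)\,b^k(z)\equiv e_S\,b^k(z)(z-u)\equiv e_S\quad\text{and}\quad e_S\,\dbar b^k(z)\equiv0.
\]
\end{lemma}
\begin{proof}
Let $\phi\ge0$ be smooth and supported in the closed unit disc, with $\sum_{w\in\Z[i]}\phi(z-w)=1$. Fix $\eps$ with $(k+2)\eps\le1/2$. Put $h=\eps^{k+2}$, $\Lambda=h\Z[i]\setminus\sigma_{k+1,\eps}$ and $\phi_w(z)=\phi((z-w)/h)$. For $w\in\Lambda$, choose $b_w\in E_{k+1,\eps}$ and $j_w\in J_{k+1,\eps}$ with $\norm{1+j_w-(w-u_\eps)b_w}<(k+1)\eps$. Summing over $w\in\Lambda$, define
\[
c_\eps=\sum\phi_wb_w,\qquad j_\eps=\sum\phi_wj_w,\qquad s_\eps(z)=\sum\phi_w(z)\big(1+j_w-(z-u_\eps)b_w\big).
\]
On the support of $\phi_w$ we have $\norm{(z-w)b_w}\le\eps$. So $\norm{s_\eps(z)}\le(k+2)\eps$, and we can put $b^k_\eps:=c_\eps(1-s_\eps)^{-1}$. For the remaining $\eps$, let all these maps be $0$.

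At most nine terms of each sum contribute near any point. Hence $c$, $j$, $s$ are smooth nets, the values of $c$, $s$ and of their derivatives lie in $\E$, and those of $j$ and of its derivatives lie in $J$. By lemma \ref{lemma_known}(1), the values of $(1-s)^{-1}$ lie in $\E$. So $b^k$ is a smooth net, $b^k$ and $\dbar b^k$ have values in $\E$, and $q:=j(1-s)^{-1}$ and $\dbar q$ have values in $J$.

By \eqref{eq_separation}, $\sum_{w\in\Lambda}\phi_w=1$ on the open set $\C\setminus\sigma_{k,\eps}$. On this set, $(z-u_\eps)c_\eps=1-s_\eps+j_\eps$, whence
\[
(z-u_\eps)\,b^k_\eps=1+q_\eps\quad\text{and}\quad(z-u_\eps)\,\dbar b^k_\eps=\dbar q_\eps.
\]
Thus $e_S(z-u)b^k(z)\equiv e_S$ and $e_S(z-u)\dbar b^k(z)\equiv0$. If $e_S\neq0$, then $z-u$ is invertible w.r.t.\ $S$ by lemma \ref{lemma_criterion}, and the assertions follow.
\end{proof}

Let $\Psi$ be a scalar test net such that $\Psi_\eps$ vanishes on $\sigma_{k,\eps}$ for small $\eps$. Apply the lemma with $S=\{\eps:z_\eps\notin\sigma_{k,\eps}\}$. It shows that $\Psi\dbar b^k$ has values in $J$, and so does $\Psi(b^l-b^k)$ for $l\ge k$, by uniqueness of inverses. By lemma \ref{lemma_integral} and integration by parts,
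\begin{equation}\label{eq_cauchy}
\int\dbar\Psi\,b^k\equiv0\qquad\text{and}\qquad\int\Psi\,b^l\equiv\int\Psi\,b^k\quad(l\ge k).
\end{equation}
Next, let $\chi$ be a scalar test net with $\chi_\eps=1$ near $D_\eps$. Let $p\in\GenC[z]$, and choose representatives of its coefficients. The classical calculus in $B$ and the same uniqueness argument give, for each $k$,
\begin{equation}\label{eq_poly}
p(u)=-\frac1\pi\int\dbar(\chi p)\,(z-u_\eps)^{-1}\equiv-\frac1\pi\int\dbar(\chi p)\,b^k.
\end{equation}

\begin{thm}\label{thm_nonempty}
Let $\Alg$ be tame and $u\in\Alg$. Then $\spec(u)\ne\emptyset$. More precisely:
\begin{enumerate}
\item For each $k$, $\sigma_{k,\eps}\neq\emptyset$ for small $\eps$.
\item Let $Z_{k,\eps}\subseteq\sigma_{k,\eps}$ decrease with $k$ and be, for each $k$, nonempty for small $\eps$. Then there is $[(\lambda_\eps)_\eps]\in\spec(u)$ such that, for each $k$, $\lambda_\eps\in Z_{k,\eps}$ for small $\eps$.
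\item If $\eps_k$ decreases strictly to $0$ and $z_k\in\sigma_{k,\eps_k}$, then there is $[(\lambda_\eps)_\eps]\in\spec(u)$ with $\lambda_{\eps_k}=z_k$ for all $k$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $S=\{\eps:\sigma_{k,\eps}=\emptyset\}$. Let $\Psi_\eps=\chi_\eps$ for $\eps\in S$, and $\Psi_\eps=0$ otherwise. By \eqref{eq_poly} with $p=1$ and by \eqref{eq_cauchy}, $e_S\equiv-\frac1\pi\int\dbar\Psi\,b^k\equiv0$. Since $\Alg$ is faithful, $e_S=0$.

(2) Choose $\eta_k\downarrow0$ with $Z_{k,\eps}\ne\emptyset$ for $\eps\le\eta_k$. Pick $\lambda_\eps\in Z_{k,\eps}$ for $\eta_{k+1}<\eps\le\eta_k$. This net is moderate because $\lambda_\eps\in D_\eps$, and lemma \ref{lemma_criterion} applies. By part 1 we may take $Z_{k,\eps}=\sigma_{k,\eps}$, so $\spec(u)\neq\emptyset$.

(3) Modify a representative of a spectral value at the points $\eps_k$, and use lemma \ref{lemma_criterion}.
\end{proof}

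\section{The holomorphic functional calculus}
\subsection{Definition and elementary properties}
\begin{df}
Let $f=(f_\eps)_\eps$ be a net of holomorphic functions on open sets $\Omega_\eps\subseteq\C$. We call $f$ \emph{holomorphic near $\spec(u)$}, and write $f\in\Hol(u)$, if each representative $(\lambda_\eps)_\eps$ of each $\lambda\in\spec(u)$ satisfies $\lambda_\eps\in\Omega_\eps$ for small $\eps$ and $(f_\eps(\lambda_\eps))_\eps$ is moderate. We then put $f(\lambda):=[(f_\eps(\lambda_\eps))_\eps]$.
\end{df}
The condition on $\Omega_\eps$ says that $\spec(u)$ lies in the associated strongly internal set \cite{GKV}. Sums and products are taken on the intersections of the domains. We say that $f$ has \emph{level $k$} if $\sigma_{k,\eps}\subseteq\Omega_\eps$ for small $\eps$ and $(\sup_{\sigma_{k,\eps}}\abs{f_\eps})_\eps$ is moderate. The sharp norm of the latter net is denoted by $\PN_k(f)$.

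\begin{lemma}\label{lemma_level}
We have $f\in\Hol(u)$ iff $f$ has level $k$ for some $k$. In that case, each derivative of $f$ has level $k+1$, and $f(\lambda)$ does not depend on the representative of $\lambda$.
\end{lemma}
\begin{proof}
A net of level $k$ belongs to $\Hol(u)$ by lemma \ref{lemma_criterion}. If $f$ has no level, there are $\eps_k\downarrow0$ and $z_k\in\sigma_{k,\eps_k}$ with $z_k\notin\Omega_{\eps_k}$ or $\abs{f_{\eps_k}(z_k)}>\eps_k^{-k}$. Then $f\notin\Hol(u)$ by theorem \ref{thm_nonempty}(3). The claim on derivatives follows from \eqref{eq_separation} and Cauchy's estimates. For small $\eps$, the segment joining two representatives of $\lambda$ lies in $\sigma_{k+1,\eps}$, which gives the last claim.
\end{proof}

An \emph{extension} of $f\in\Hol(u)$ is a scalar test net $F$ such that, for some $l$ and small $\eps$, $F_\eps=f_\eps$ near $\sigma_{l,\eps}$. To obtain one, mollify the characteristic function of $\{z:d(z,\sigma_{l+1,\eps})\le\eps^{l+1}/2\}$ with a kernel supported in a disc of radius $\eps^{l+1}/4$. By \eqref{eq_separation}, this gives a test net $\chi^l$ which is supported in $\sigma_{l,\eps}$ and equals $1$ near $\sigma_{l+1,\eps}$. If $f$ has level $k<l$, then $\chi^lf$ is an extension of $f$. For any extension $F$, with $l$ as in its definition, we put
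\[
f(u):=-\frac1\pi\int\dbar F\,b^l+J.
\]
By lemma \ref{lemma_integral}, $f(u)\in\Alg$. By \eqref{eq_cauchy}, it depends neither on $l$ nor on $F$.

\begin{thm}\label{thm_calculus}
Let $\Alg$ be tame, $u\in\Alg$ and $f,g\in\Hol(u)$.
\begin{enumerate}
\item For a polynomial over $\GenC$, $f(u)$ has its usual meaning.
\item For each $k$, there is $C_k\in\R$ such that $\PN(f(u))\le C_k\PN_k(f)$ for all $f$ of level $k$.
\item $(f+g)(u)=f(u)+g(u)$ and $(fg)(u)=f(u)g(u)$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) This is \eqref{eq_poly}.

(2) We have $f(u)=-\frac1\pi\int f\,\dbar\chi^{k+1}\,b^{k+2}+J$. Take for $C_k$ the sharp norm of $\big(\int\norm{\dbar\chi_\eps^{k+1}\,b_\eps^{k+2}}\big)_\eps$.

(3) Additivity is clear. Let $l$ exceed a level of $f$ and of $g$. Put $F=\chi^lf$, $G=\chi^{l+2}g$ and $b=b^{l+3}$. If $\dbar F_\eps(z)\,\dbar G_\eps(w)\ne0$, then $z\notin\sigma_{l+1,\eps}$ and $w\in\sigma_{l+2,\eps}\setminus\sigma_{l+3,\eps}$, so $\abs{z-w}>\eps^{l+2}$. Hence
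\[
\dbar F(z)\,\dbar G(w)\Big(b(z)b(w)-\frac{b(z)-b(w)}{w-z}\Big)
\]
is a test net on $\C^2$. By lemma \ref{lemma_resolvent} and the resolvent identity, its values lie in $J$. Now use lemma \ref{lemma_integral}, Fubini's theorem and the Cauchy--Pompeiu formula $\int\dbar G_\eps(w)(w-z)^{-1}\,dA(w)=-\pi G_\eps(z)$, together with the same formula for $F_\eps$. We obtain
\[
\frac1{\pi^2}\int\dbar F\,b\int\dbar G\,b\equiv-\frac1\pi\int(G\,\dbar F+F\,\dbar G)\,b=-\frac1\pi\int\dbar(FG)\,b.
\]
As $FG$ is an extension of $fg$, the result follows.
\end{proof}

\subsection{The spectral mapping theorem}
\begin{thm}\label{thm_mapping}
Let $\Alg$ be tame, $u\in\Alg$ and $f\in\Hol(u)$. Then
\[\spec(f(u))=f(\spec(u)).\]
\end{thm}
\begin{proof}
Let $f$ have level $k$.

$\supseteq$: let $\lambda\in\spec(u)$. For small $\eps$, $\lambda_\eps\in\sigma_{k+2,\eps}$ and
\[g_\eps(z):=\frac{f_\eps(z)-f_\eps(\lambda_\eps)}{z-\lambda_\eps}\]
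is holomorphic on $\Omega_\eps$. The disc $\abs{z-\lambda_\eps}\le\eps^{k+2}$ lies in $\sigma_{k+1,\eps}$, so on this disc $\abs{g_\eps}\le\sup_{\sigma_{k+1,\eps}}\abs{f'_\eps}$. On the rest of $\sigma_{k,\eps}$, $\abs{g_\eps}\le2\eps^{-k-2}\sup_{\sigma_{k,\eps}}\abs{f_\eps}$. Thus $g$ has level $k$. By theorem \ref{thm_calculus},
\[f(u)-f(\lambda)=(u-\lambda)g(u)=g(u)(u-\lambda).\]
By lemma \ref{lemma_known}(2), $f(\lambda)\in\spec(f(u))$.

$\subseteq$: let $\mu=[(\mu_\eps)_\eps]\in\spec(f(u))$ and
\[Z_{l,\eps}:=\{z\in\sigma_{l,\eps}\cap\Omega_\eps:\abs{f_\eps(z)-\mu_\eps}\le\eps^l\}.\]
Suppose that $S=\{\eps:Z_{l,\eps}=\emptyset\}$ satisfies $e_S\ne0$ for some $l$; we may assume that $l\ge k$. For $\eps\in S$, let $g_\eps=1/(f_\eps-\mu_\eps)$ on $\{z\in\Omega_\eps:f_\eps(z)\ne\mu_\eps\}$. For $\eps\notin S$, let $g_\eps=0$ on $\Omega_\eps$. Then $g$ has level $l$, and theorem \ref{thm_calculus} shows that $g(u)$ is an inverse of $f(u)-\mu$ w.r.t.\ $S$. This contradicts the choice of $\mu$. Hence theorem \ref{thm_nonempty}(2) applies to the $Z_{l,\eps}$ and yields $\lambda\in\spec(u)$ with $f(\lambda)=\mu$.
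\end{proof}

\begin{cor}\label{cor_mapping}\leavevmode
\begin{enumerate}
\item Let $\Alg$ be tame, or the union of an increasing sequence of internal subalgebras of $\Gen_B$. Then $\spec(p(u))=p(\spec(u))$ for all $u\in\Alg$ and all $p\in\GenC[z]$.
\item Let $\Alg$ be tame, $a_n\in\GenC$ and $1/R=\limsup_n\sn{a_n}^{1/n}$. If $\hat r(u)<R$, then $\spec(\sum_na_nu^n)=\{\sum_na_n\lambda^n:\lambda\in\spec(u)\}$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Let $\Alg=\bigcup_n\Alg_n$. Since $\overline\Alg$ is tame, it suffices to show that each $v\in\Alg$ which is invertible w.r.t.\ $S$ in $\overline\Alg$ is so in $\Alg$. Choose $w\in\Alg$ with $\PN(vw-e_S)<1$ and $\PN(wv-e_S)<1$. Then apply lemma \ref{lemma_known}(1) and (2) in an $\Alg_n$ containing $v$ and $w$.

(2) Choose $s\in\R$ with $\hat r(u)<e^{-s}<R$, and let $A(\mathbb D)$ be the disc algebra. Since $\sn{a_n\alpha^{ns}}\to0$, the series $\sum_na_n\alpha^{ns}\zeta^n$ converges in $\Gen_{A(\mathbb D)}$, say to $[(g_\eps)_\eps]$. Put $f_\eps(z)=g_\eps(\eps^{-s}z)$ for $\abs z<\eps^s$. By lemma \ref{lemma_known}(4), $f\in\Hol(u)$. If $f$ has level $k$, the partial sums $p_n$ of $\sum a_nz^n$ satisfy $\PN_k(f-p_n)\to0$. Hence $p_n(\lambda)\to f(\lambda)$ on $\spec(u)$, and $p_n(u)\to f(u)$ by theorem \ref{thm_calculus}(2).
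\end{proof}

\subsection{The spectral radius formula}
\begin{thm}\label{thm_radius}
Let $\Alg$ be a closed subalgebra of a tame algebra and $u\in\Alg$. Then
\[\max\{\sn\lambda:\lambda\in\spec_\Alg(u)\}=\lim_{n\to\infty}\PN(u^n)^{1/n}.\]
In particular, the maximum is attained.
\end{thm}
\begin{proof}
By lemma \ref{lemma_known}(4), it suffices to find a spectral value with $\sn\lambda\ge\hat r(u)$. Passing to a subalgebra can only enlarge the spectrum, so we may assume that $\Alg$ is tame. If $\hat r(u)=0$, any spectral value will do. Let $\hat r(u)=e^{-s}$. By theorem \ref{thm_calculus}, $\PN(u^n)\le C_k\PN_k(z)^n$ for all $n$, so $\PN_k(z)\ge e^{-s}$ for each $k$. Hence there are $\eps_k\downarrow0$ and $z_k\in\sigma_{k,\eps_k}$ with $\abs{z_k}>\eps_k^{s+1/k}$. Theorem \ref{thm_nonempty}(3) gives $\lambda\in\spec(u)$ with $\sn\lambda\ge e^{-s}$.
\end{proof}

\begin{cor}\label{cor_relations}
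Let $\Alg$ be a faithful Banach $\GenC$-algebra defined by countably many relations, on any number of generators. Then each $u\in\Alg$ has a nonempty spectrum and a holomorphic functional calculus, and the conclusions of theorems \ref{thm_mapping} and \ref{thm_radius} hold.
\end{cor}
\begin{proof}
Let $\Alg=\Free_X/J$. The relations and a lift of $u$ lie in $\Free_Y$ for some countable $Y\subseteq X$. Let $\Alg_0$ be the quotient of $\Free_Y$ by the same relations. The inclusion of $Y$ and the substitution of $0$ for the other letters induce contractive morphisms $\Alg_0\to\Alg\to\Alg_0$ whose composite is the identity. So $\Alg_0$ is faithful, hence tame, and its elements have the same pseudonorm and spectrum in $\Alg_0$ as in $\Alg$.
\end{proof}

The number $\sn\lambda$ does not detect factors $\eps^{o(1)}$. In $\Gen_B$, we can bound $\abs\lambda=[(\abs{\lambda_\eps})_\eps]$ without this loss.
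\begin{prop}\label{prop_exact}
Let $u=[(u_\eps)_\eps]\in\Gen_B$ and $t=[(t_\eps)_\eps]\in\GenR$. The following are equivalent:
\begin{enumerate}
\item $\abs\lambda\ll t$ for each $\lambda\in\spec(u)$.
\item For some $m\in\N$ and small $\eps$, $\norm{u_\eps^n}\le\eps^{-m}(t_\eps-\eps^m)^n$ for all $n\ge0$.
\end{enumerate}
\end{prop}
\begin{proof}
Take for $E_{k,\eps}$ the closed ball of radius $\eps^{-k}$, and $J_{k,\eps}=\{0\}$.

$(1)\Rightarrow(2)$: by theorem \ref{thm_nonempty}(3), there is $k$ such that $\abs z<t_\eps-\eps^k$ on $\sigma_{k,\eps}$, for small $\eps$. As $\sigma_{k,\eps}\neq\emptyset$, this bound is positive. If $k\eps\le1/2$, then $\norm{(z-u_\eps)^{-1}}\le2\eps^{-k}$ outside $\sigma_{k,\eps}$. Cauchy's formula gives $\norm{u_\eps^n}\le2\eps^{-k}(t_\eps-\eps^k)^{n+1}$, so any large $m$ will do.

$(2)\Rightarrow(1)$: the case $n=1$ gives $t_\eps\ge\eps^m$. For $\abs z\ge t_\eps-\eps^m/2$, the Neumann series gives $\norm{(z-u_\eps)^{-1}}\le2\eps^{-2m}$, so $z\notin\sigma_{2m+1,\eps}$ for small $\eps$. By lemma \ref{lemma_criterion}, $\abs\lambda\le t-\alpha^m/2$ on $\spec(u)$.
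\end{proof}

\subsection{Joint spectra and $\Hom(\Alg,\GenC)$}
Let $\Alg$ be commutative. The \emph{joint spectrum} $\spec(u_1,\dots,u_d)$ is the set of $\lambda\in\GenC^d$ such that the ideal generated by the $u_i-\lambda_i$ meets $\GenC$ only in $0$. For $d=1$ this is the spectrum, since each nonzero element of $\GenC$ divides some $e_S\ne0$. The inclusions in part 2 below were obtained in \cite[Cor.~10.6]{V} for strictly internal subalgebras of $\Gen_B$ with $B$ a commutative $C^*$-algebra. Our proof uses quotients, even if $\Alg=\Gen_B$.

\begin{thm}\label{thm_joint}
Let $\Alg$ be commutative and tame, and $u,v,u_1,\dots,u_d\in\Alg$.
\begin{enumerate}
\item Each element of $\spec(u_1,\dots,u_d)$ extends to one of $\spec(u_1,\dots,u_d,v)$.
\item $\spec(p(u_1,\dots,u_d))=p(\spec(u_1,\dots,u_d))$ for each $p\in\GenC[z_1,\dots,z_d]$. In particular, $\spec(u+v)\subseteq\spec(u)+\spec(v)$ and $\spec(uv)\subseteq\spec(u)\spec(v)$.
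\item If $\Alg$ has a dense countably generated subalgebra, then $\spec(u)=\{m(u):m\in\Hom(\Alg,\GenC)\}$, where $\Hom$ denotes the set of $\GenC$-algebra morphisms.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $I$ be generated by the $u_i-\lambda_i$. By proposition \ref{prop_tame_algebras}(4), $\Alg/\overline I$ is tame. Adjoin any spectral value of $v+\overline I$.

(2) Put $w=p(u_1,\dots,u_d)$. Then $w-p(\lambda)$ lies in the ideal generated by the $u_i-\lambda_i$, which gives $\supseteq$. If $\mu\in\spec(w)$, part 1 gives $(\mu,\lambda)\in\spec(w,u_1,\dots,u_d)$. The corresponding ideal contains the scalar $\mu-p(\lambda)$, which is therefore $0$.

(3) The inclusion $\supseteq$ holds because $m$ preserves invertibility w.r.t.\ $S$. Let $\lambda\in\spec(u)$, and let $v_1,v_2,\dots$ generate a dense subalgebra. By part 1, there are $\mu_i\in\GenC$ such that the ideal $I$ generated by $u-\lambda$ and all $v_i-\mu_i$ meets $\GenC$ only in $0$. In $\Alg/\overline I$, the subring $\GenC$ is dense. It is also closed, since $\PN(\mu1)=\sn\mu$ by lemma \ref{lemma_known}(4). The quotient map is the required morphism.
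\end{proof}

\section{Counterexamples}\label{section_counter}
We first show that (T2) is the right condition in a natural family of quotients. As an example satisfying (T1) but not (T2), take the closure in $\Gen_{\ell^\infty}$ of the ideal of all classes of nets whose supports have bounded cardinality. It does not contain the class of the characteristic functions of $\{1,\dots,\lceil1/\eps\rceil\}$.

\begin{prop}\label{prop_converse}
Let $J$ be a closed ideal of $\Gen_{\ell^\infty}$ that satisfies (T1) and $J\cap\GenC=\{0\}$. Then the spectral radius formula holds for all elements of $\Gen_{\ell^\infty}/J$ iff $J$ satisfies (T2).
\end{prop}
\begin{proof}
$\Leftarrow$: by theorem \ref{thm_radius}.

$\Rightarrow$: suppose that $y_\eps=\sum_{j\le N_\eps}x_{j,\eps}$ violates (T2), and let $y=[(y_\eps)_\eps]$. Let $p_m$ be the class of the characteristic functions of $\{\abs{y_\eps}\ge\eps^m\}$. Since $yp_m\to y\notin J$, we can fix $m$ with $p_m\notin J$. Partition $\{\abs{y_\eps}\ge\eps^m\}$ into sets $Y_{j,\eps}$ ($1\le j\le N_\eps$) on which $\abs{x_{j,\eps}}\ge\eps^m/N_\eps$. For every choice of indices $j_\eps$, the class of the characteristic functions of $Y_{j_\eps,\eps}$ is a multiple of $[(x_{j_\eps,\eps})_\eps]$, so it lies in $J$.

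Let $u_\eps=j$ on $Y_{j,\eps}$ and $u_\eps=0$ elsewhere, and let $u$ be its class in the quotient. If $\lambda\ne0$, then $\abs{\lambda_\eps}\ge\eps^n$ on some $S$ with $e_S\neq0$. Let $j_\eps$ be an index nearest to $\lambda_\eps$. Outside $Y_{j_\eps,\eps}$ we have $\abs{u_\eps-\lambda_\eps}\ge\min(\eps^n,1/2)$ for $\eps\in S$. So $u-\lambda$ is invertible w.r.t.\ $S$, and $\spec(u)\subseteq\{0\}$. On the other hand, the nonzero idempotent $p_m+J$ equals $u^nv_n$ with $\PN(v_n)\le1$, for each $n$. Hence $\hat r(u)\ge1$.
\end{proof}

Unlike the radius formula, the spectral mapping theorem does not pass to closed subalgebras. The next algebra satisfies (T2), so (T1) cannot be omitted.
\begin{ex}\label{ex_intersection}
There exist a commutative Banach algebra $B$, an intersection $\Alg$ of a decreasing sequence of strictly internal subalgebras of $\Gen_B$ and $u\in\Alg$ such that $1\in\spec_\Alg(u^2)$, but $\lambda^2\ne1$ for each $\lambda\in\spec_\Alg(u)$.
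\end{ex}
\begin{proof}
Let $B=C(\mathbb T)\oplus\C$, and let $\zeta$ be the coordinate on the unit circle $\mathbb T$. Let $P_k$ and $a$ be as in \eqref{eq_a}. Put $A_{k,\eps}=A(\mathbb D)\oplus\C$ for $\eps\in P_1\cup\dots\cup P_k$, and $A_{k,\eps}=B$ otherwise. Let $\Alg=\bigcap_k[(A_{k,\eps})_\eps]$ and $u=(\zeta-1,\,1+a)$.

As $\zeta-2$ is invertible in $A(\mathbb D)$, the element $u-1=(\zeta-2,\,a)$ is invertible w.r.t.\ $S$ in $\Alg$ iff $a$ is. As $\zeta^{-1}$ has distance $1$ from $A(\mathbb D)$, the element $u+1=(\zeta,\,2+a)$ is invertible w.r.t.\ $S$ in $\Alg$ iff $e_Se_{P_k}=0$ for all $k$, i.e., iff $ae_S=0$. These conditions exclude each other, so $1\in\spec_\Alg(u^2)$.

Suppose that $\lambda\in\spec_\Alg(u)$ and $\lambda^2=1$. Then $(1+\lambda)/2$ is an idempotent $e_T$, i.e., $\lambda=e_T-e_{T^c}$. If $e_Te_{P_k}\neq0$, then $u-\lambda$ would be invertible w.r.t.\ $T\cap P_k$. Hence $ae_T=0$. But then $u-\lambda$ is invertible w.r.t.\ the set $S$ of \eqref{eq_a}, a contradiction.
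\end{proof}

In the remaining examples, $S_0=\{1/n:n\ge2\}$. For $S\subseteq S_0$, $e_S=0$ iff $S$ is finite. No set-theoretic assumption beyond ZFC is used.

\begin{ex}\label{ex_gap}
There exists a faithful Banach $\GenC$-algebra with one generator $x$ and $\aleph_1$ relations such that $\spec(x)=\emptyset$.
\end{ex}
\begin{proof}
By Hausdorff's gap theorem \cite{Hausdorff}, there are $U_\beta,V_\beta\subseteq S_0$ ($\beta<\omega_1$) with the following properties: both families increase modulo finite sets, each $U_\beta\cap V_\beta$ is finite, and there is no $T$ such that all $U_\beta\setminus T$ and $V_\beta\cap T$ are finite. Let $I$ be the ideal of $\Free_{\{x\}}$ generated by $x^2-x$ and all $e_{U_\beta}(1-x)$ and $e_{V_\beta}x$. Any element of $I$ is annihilated by the morphism $x\mapsto e_{U_\beta}$ for large $\beta$. So $I\cap\GenC=\{0\}$, and $\Free_{\{x\}}/\overline I$ is faithful.

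Let $\lambda\in\spec(x)$ in this quotient. Then $\lambda^2-\lambda\in\spec(0)$, so $\lambda=e_T$ for some $T$. We have $e_S(x-\lambda)=e_S$ for $S=U_\beta\setminus T$, and $e_S(x-\lambda)=-e_S$ for $S=V_\beta\cap T$. Thus all these sets are finite, a contradiction.
\end{proof}

The pseudonorm of $\Gen_B$ has the form $\PN(v)=\sn{\,\norm v\,}$, where $\norm{\cdot}$ is an \emph{$\GenR$-valued algebra norm}: it is nonnegative, subadditive and submultiplicative, and $\norm{\lambda v}=\abs\lambda\norm v$. This structure alone does not give the radius formula.

\begin{ex}\label{ex_normed}
There exists a faithful commutative Banach $\GenC$-algebra, whose pseudonorm comes from an $\GenR$-valued algebra norm, with an element $u$ such that $\spec(u)=\emptyset$.
\end{ex}
\begin{proof}
The set $\Lambda=e_{S_0}\GenC$ has the cardinality of the continuum. So there are infinite sets $S_\lambda\subseteq S_0$ ($\lambda\in\Lambda$) with pairwise finite intersections. Fix $\lambda=[(\lambda_\eps)_\eps]\in\Lambda$. For $\eps=1/n\in S_\lambda$, choose $c=\pm1$ with $\mathrm{Re}(c\lambda_\eps^n)\le0$. Then $\abs{\lambda_\eps^n-c}\ge\max(1,\abs{\lambda_\eps}^n)$. Let $B_\eps=\C[x]/(x^n-c)$, with the $\ell^1$-norm in the basis $1,x,\dots,x^{n-1}$. In this Banach algebra,
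\[
(\lambda_\eps-x)^{-1}=(\lambda_\eps^n-c)^{-1}\sum_{j=0}^{n-1}\lambda_\eps^{n-1-j}x^j
\]
has norm at most $n=1/\eps$. Let $\Alg_\lambda$ be the algebra of moderate families $(y_\eps)_{\eps\in S_\lambda}$ with $y_\eps\in B_\eps$, modulo negligible ones. Its norm takes values in $e_{S_\lambda}\GenR$. For $p\in\GenC[x]$, let $\norm p\in\GenR$ be the sum of the absolute values of the coefficients. The natural morphism $\pi_\lambda\colon\GenC[x]\to\Alg_\lambda$ satisfies $\norm{\pi_\lambda p}=e_{S_\lambda}\norm p$, and $\lambda-\pi_\lambda x$ is invertible in $\Alg_\lambda$.

Consider the algebra of all $v=(p,(y_\lambda)_\lambda)\in\GenC[x]\times\prod_\lambda\Alg_\lambda$ such that $y_\lambda=\pi_\lambda p$ outside some finite set $F\subseteq\Lambda$. Put
\[
\norm v:=\Big(1-\sum_{\lambda\in F}e_{S_\lambda}\Big)\norm p+\sum_{\lambda\in F}\norm{y_\lambda}.
\]
This does not depend on $F$. Since the idempotents $e_{S_\lambda}$ are pairwise orthogonal, it is an $\GenR$-valued algebra seminorm with $\norm1=1$. Divide by its kernel and complete; the norm extends because $\GenR$ is complete. Let $u$ be the class of $(x,(\pi_\lambda x)_\lambda)$.

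Given $\mu\in\GenC$, let $\lambda=e_{S_0}\mu$. Let $w$ have $\lambda$-component $(\lambda-\pi_\lambda x)^{-1}$ and all other components $0$. Then $(\mu-u)w-e_{S_\lambda}=(-e_{S_\lambda},0)$ has seminorm $0$. So $\mu-u$ is invertible w.r.t.\ $S_\lambda$.
\end{proof}

For a Hilbert space $H$, our results apply to $\Gen_{\cLin(H)}$, which is a subalgebra of the algebra $\cLin(\Gen_H)$ of all continuous $\GenC$-linear operators on $\Gen_H$ \cite[Prop.~3.14]{V}. The last example shows that the two algebras can differ. A functional on $\Gen_H$ is \emph{basic} if it is induced by a moderate net of bounded functionals on $H$, i.e., if it equals $\langle\cdot,c\rangle$ for some $c\in\Gen_H$. Garetto and Vernaeve conjectured that continuous non-basic functionals exist for some $H$ \cite[\S4]{GV}.

\begin{ex}\label{ex_nonbasic}
Let $H=\ell^2(\omega_1)$. There exist a continuous $\GenC$-linear functional on $\Gen_H$ that is not basic and an element of $\cLin(\Gen_H)$ that has no adjoint.
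\end{ex}
\begin{proof}
For a map $f\colon S_0\to\omega_1\cup\{\infty\}$, let $f^{[\gamma]}$ be obtained by changing all values $\ge\gamma$ into $\infty$. We construct a coherent family $f_\beta\colon S_0\to\beta\cup\{\infty\}$ ($\beta<\omega_1$): each $f_\beta$ takes every value of $\beta\cup\{\infty\}$ infinitely often, and $f_\beta^{[\gamma]}=f_\gamma$ outside a finite set whenever $\gamma<\beta$.

Let $f_0=\infty$. To get $f_{\beta+1}$, split $f_\beta^{-1}(\infty)$ into two infinite sets and assign the value $\beta$ on one of them. If $\beta$ is a limit, let $\beta_k\uparrow\beta$. Choose inductively maps $g_k\colon S_0\to\beta_k\cup\{\infty\}$, equal to $f_{\beta_k}$ outside a finite set, and distinct points $\eps_k\in S_0$, such that $g_{k+1}^{[\beta_k]}=g_k$ and $g_k(\eps_j)=\infty$ for $j\le k$. For this, let $g_{k+1}=g_k$ at $\eps_1,\dots,\eps_k$ and on the finite set where $f_{\beta_{k+1}}^{[\beta_k]}\ne g_k$, and let $g_{k+1}=f_{\beta_{k+1}}$ elsewhere. Then $f_\beta:=\min_kg_k$ has the required properties.

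Let $v=[(v_\eps)_\eps]\in\Gen_H$. Since $S_0$ is countable, all $v_\eps$ with $\eps\in S_0$ are supported in some $\beta<\omega_1$. Let $t_\eps=v_\eps(f_\beta(\eps))$ if $\eps\in S_0$ and $f_\beta(\eps)\ne\infty$, and $t_\eps=0$ otherwise. Enlarging $\beta$ changes only finitely many $t_\eps$, and $\abs{t_\eps}\le\norm{v_\eps}$. So $T(v):=[(t_\eps)_\eps]$ is well defined, $\GenC$-linear and continuous.

For each basis vector $\delta_\gamma$ we have $e_{S_0}T(\delta_\gamma)\ne0$, because $f_{\gamma+1}^{-1}(\gamma)$ is infinite. For any $c\in\Gen_H$, however, $e_{S_0}\langle\delta_\gamma,c\rangle=0$ for all but countably many $\gamma$. Hence $T$ is not basic. If $v\mapsto T(v)\delta_0$ had an adjoint $U$, then $T=\langle\cdot,U\delta_0\rangle$ would be basic.
\end{proof}

\begin{rem}
We do not know whether the spectral radius formula holds in $\cLin(\Gen_H)$.
\end{rem}

\end{document}
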